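\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the inverse eigenvalue problem for large Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel matrices, inverse eigenvalue problem, inertia, condition number, Green potentials}
\subjclass[2020]{15A29, 15A12, 15B05, 47B35}

\begin{abstract}
For real Hankel matrices of order $n\to\infty$, we describe all pairs of compact sets that can be filled in the limit by the numbers $n^{-1}\ln|\lambda|$, where $\lambda$ runs over the positive and over the negative eigenvalues. We also find, up to a power of $n$, the least condition number of a Hankel matrix with given inertia and the slowest possible decay of the eigenvalues of a positive Hankel matrix.
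\end{abstract}

\maketitle

\section{Introduction. Main results}

{\bf 1.1.}
Let $\HH_n$, $n\ge2$, be the set of real Hankel matrices
\[
H=(h_{j+k})_{j,k=0}^{n-1}.
\]
The inverse eigenvalue problem asks which collections of real numbers are spectra of such matrices. The known obstructions are exponential in $n$, and we study the problem on this scale. For an invertible $H\in\HH_n$, put
\[
\Sigma_\pm(H)=\{n^{-1}\ln|\lambda| : \lambda \text{ is an eigenvalue of } H,\ \pm\lambda>0\}.
\]
A pair $(E_+,E_-)$ of compact subsets of $\R$ is called the \emph{limit spectrum} of a sequence of invertible matrices $H_n\in\HH_n$ if $\Sigma_\pm(H_n)\to E_\pm$ in the Hausdorff metric. Convergence to the empty set means being empty for large $n$. We write $N_\pm(H)$ for the numbers of positive and negative eigenvalues, $\sig H=N_+(H)-N_-(H)$ for the signature, and $|E|$ for the Lebesgue measure of $E$.

All our answers are given in terms of one function. Let
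\[
K(u)=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-u^2\sin^2\varphi}}
\]
be the complete elliptic integral, and set, for $0\le t\le 1$,
\begin{equation}\label{eq:sl}
\sigma(t)=\frac4{\pi^2}\int_0^tK(\sqrt{1-u^2})\,du,\qquad \ell(t)=\frac2\pi\int_0^tK(u)\,du .
\end{equation}
Then $\sigma(1)=1$ and $\ell(1)=4G/\pi=1.166\ldots$, where $G$ is Catalan's constant. The relation
\[
\Lambda(\sigma(t))=\ell(t)
\]
defines a continuous increasing bijection $\Lambda:[0,1]\to[0,4G/\pi]$. We denote its inverse by $F$ and put $F(l)=1$ for $l>4G/\pi$.

\begin{theorem}\label{T1}
A pair $(E_+,E_-)$ of compact sets is the limit spectrum of a sequence of real Hankel matrices if and only if
\begin{equation}\label{eq:crit}
E_+\cap E_-\neq\varnothing\qquad\text{or}\qquad |E_+|+|E_-|\ge 4G/\pi .
\end{equation}
If $E_+\cap E_-\ne\varnothing$, then the possible limits of $n^{-1}\sig H_n$ for such sequences are exactly the points of the interval $[-F(|E_-|),F(|E_+|)]$.
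\end{theorem}

Thus eigenvalues that come in nearly opposite pairs can be concentrated at one point of the logarithmic scale. The unpaired ones need a set of definite measure, but the shape of this set plays no role. The case $E_-=\varnothing$ deserves a separate statement.

\begin{corollary}\label{C1}
A compact set $E$ is the limit of the sets $\Sigma_+(H_n)$ for some positive definite $H_n\in\HH_n$ if and only if $|E|\ge 4G/\pi$.
\end{corollary}

Let us compare this with earlier work. For real symmetric Toeplitz matrices, H.~J.~Landau \cite{La} proved that every real spectrum occurs. For self-adjoint Hankel operators on $l^2(\mathbb Z_+)$, the inverse spectral problem was solved by A.~V.~Megretskii, V.~V.~Peller and S.~R.~Treil \cite{MPT}. Their conditions put no restriction on the position of finitely many simple nonzero eigenvalues. Hankel matrices of a given order behave differently. E.~E.~Tyrtyshnikov \cite{Ty} showed that positive definite ones are exponentially ill-conditioned. B.~Beckermann \cite{Be} proved that their condition number is at least $\gamma^{n-1}/(16n)$, where $\gamma=e^{4G/\pi}$, and that this is sharp up to a factor $O(n)$. In the setting of Corollary~\ref{C1}, his bound says that the \emph{diameter} of $E$ is at least $4G/\pi$.

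\medskip

{\bf 1.2.}
The function $\Lambda$ also solves two extremal problems for each $n$. Let $\varkappa(n_+,n_-)$ be the infimum of $\|H\|\,\|H^{-1}\|$ over all $H\in\HH_n$ with $N_\pm(H)=n_\pm$, where $n_++n_-=n$.

\begin{theorem}\label{T2}
Uniformly in $n_+$ and $n_-$,
\[
\ln\varkappa(n_+,n_-)=n\Lambda\Big(\frac{|n_+-n_-|}{n}\Big)+O(\ln n).
\]
\end{theorem}

For $n_-=0$ this is contained in \cite{Be}, and for $|n_+-n_-|\le1$ it is trivial. We do not know of an earlier determination of the exponent between these extremes. Since $\Lambda(s)\sim \pi^2s/(4|\ln s|)$ as $s\to0$, a condition number polynomial in $n$ is possible exactly when the signature is $O(\ln^2n)$.

Denote by $\lambda_1^\pm\ge\lambda_2^\pm\ge\cdots$ the positive eigenvalues of $\pm H$, continued by zeros.

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:horn}
\lambda^+_{i+j+k-1}\le\lambda_j^-+n^Ce^{-n\Lambda(k/n)}\lambda_i^+
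\end{equation}
for all $H\in\HH_n$, $i,j\ge1$ and $0\le k\le n$. Moreover, uniformly in $0\le k<n$,
\begin{equation}\label{eq:psd}
\max\big\{\lambda^+_{k+1}/\lambda^+_1 : H\in\HH_n,\ H\ge0,\ H\neq0\big\}=e^{-n\Lambda(k/n)+O(\ln n)} .
\end{equation}
\end{theorem}

The closest result is due to B.~Beckermann and A.~Townsend \cite{BT}, who proved that $\lambda^+_k\le Ce^{-ck/\ln n}\lambda^+_1$ for $H\ge0$. They left open the regime $k/n\to s\in(0,1)$, and suggested that better bounds there might come from the discrete Zolotarev numbers studied in \cite{BG}. Formula \eqref{eq:psd} gives the exact exponent in this regime. It also covers Krylov matrices $X=(v,Av,\dots,A^{n-1}v)$ with $A=A^*$, because the matrices $X^*X$ form a dense subset of $\{H\in\HH_n:H\ge0\}$.

\medskip

{\bf 1.3.}
The necessity of \eqref{eq:crit} follows from a bound on the difference between the distributions of positive and negative eigenvalues. For $H\in\HH_n$, consider the signed measure
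\[
\eta_H=\frac1n\sum_{\lambda\ne0}\sgn\lambda\cdot\delta_{n^{-1}\ln|\lambda|},
\]
where the eigenvalues $\lambda$ are counted with multiplicity.

\begin{theorem}\label{T4}
Let $H_n\in\HH_n$, where $n\to\infty$ along some sequence, and let $\eta_{H_n}\to\eta$ vaguely. Then $|\eta|(E)\le F(|E|)$ for every Borel set $E$.
\end{theorem}

By Theorem~\ref{T1}, this bound is attained for every compact $E$. We do not claim that it characterizes the limit measures, and the exact description of spectra for a fixed $n$ is not addressed here.

The idea behind the necessary conditions is simple. If $a$ and $b$ are real rational functions with $a^2-b^2=1$, then the quadratic form of every Hankel matrix satisfies
\begin{equation}\label{eq:ab}
H[p]=H[ap]-H[bp]
\end{equation}
on a subspace of polynomials $p$ whose codimension is controlled by the degrees of $a$ and $b$. We choose $a$ exponentially small, and $|b|\le1$, at the roots of $z^n+1$. Multiplication by $b$ then turns positive directions of the form into negative ones. This gives \eqref{eq:horn}. A two-component version of \eqref{eq:ab} localizes the argument in the spectrum and gives Theorem~\ref{T4}. For the converse, we build Hankel forms from evaluations at real points and at pairs of conjugate points, arranged so that the form is nearly block diagonal in a well-conditioned basis.

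\medskip

{\bf 1.4.}
Section~2 contains the potential theory we need. The necessary conditions are proved in Section~3. In Section~4 we construct the extremal matrices and finish the proofs.

Let $\PP_n$ be the space of complex polynomials of degree less than $n$, with the Euclidean norm of the coefficients. For a rational function $f$, put $f^\#(z)=\overline{f(\bar z)}$; we call $f$ real if $f^\#=f$. The Hermitian form of $H\in\HH_n$ is
\begin{equation}\label{eq:form}
H[p]=L(pp^\#),\qquad p\in\PP_n,
\end{equation}
where $L$ is the linear functional on $\PP_{2n-1}$ with $L(z^j)=h_j$. Conversely, every linear functional that is real on real polynomials defines a matrix in $\HH_n$.

We use the minimax principle freely. It implies that if the square of the norm is changed by a factor lying between $c_1$ and $c_2$, then each eigenvalue of a Hermitian form (in decreasing order) is divided by a factor lying between $c_1$ and $c_2$. The unit circle is denoted by $\T$. A point $e^{i\theta}$ of its open upper half $\T_+$ is identified with $\theta\in(0,\pi)$.

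\section{Green potentials and Blaschke products}

The measures $\mu_t$ introduced below are of the constrained equilibrium type used for discrete Zolotarev problems in \cite{BG}. The idea of writing such measures as integrals of equilibrium measures goes back to \cite{BR}. In our case everything can be checked directly.

\medskip

{\bf 2.1.}
On $\T_+$, the Green function of the upper half-plane equals
\begin{equation}\label{eq:g}
g(\theta,\varphi)=\ln\Big|\frac{\sin((\theta+\varphi)/2)}{\sin((\theta-\varphi)/2)}\Big|=\ln\Big|\frac{x+y}{x-y}\Big|,
\end{equation}
where $x=\tan(\theta/2)$ and $y=\tan(\varphi/2)$. It is positive and symmetric. The potential of a measure $\nu$ on $(0,\pi)$ is $U^\nu(\theta)=\int g(\theta,\varphi)\,d\nu(\varphi)$. Put
\[
A_u=\{\theta\in(0,\pi):\sin\theta\ge u\},
\]
and for $0<u<1$ let $\tau_u$ be the measure $(\sin^2\theta-u^2)^{-1/2}d\theta$ on $A_u$.

\begin{lemma}\label{L21}
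The mass of $\tau_u$ is $2K(\sqrt{1-u^2})$. Its potential satisfies $U^{\tau_u}\le\pi K(u)$, with equality on $A_u$.
\end{lemma}

\begin{proof}
The substitution $\cos\theta=\sqrt{1-u^2}\sin\varphi$ gives the mass. Write $u=2c/(1+c^2)$ with $0<c<1$. In the variable $y$ from \eqref{eq:g},
\[
d\tau_u=\frac{2\,dy}{u\sqrt{(y^2-c^2)(c^{-2}-y^2)}},\qquad c<y<c^{-1}.
\]
The function $U=U^{\tau_u}$ is continuous, tends to zero as $\theta\to0$, and is symmetric about $\theta=\pi/2$. For $x\neq c^{\pm1}$, the substitution $v=y^2$ yields
\[
\frac{dU}{dx}=\frac2u\;\mathrm{p.v.}\!\int_{c^2}^{c^{-2}}\frac{dv}{(v-x^2)\sqrt{(v-c^2)(c^{-2}-v)}} .
\]
The integral vanishes for $c<x<c^{-1}$ and equals $\pi\big((c^2-x^2)(c^{-2}-x^2)\big)^{-1/2}$ for $x<c$. Hence $U$ is constant on $A_u$, and $dU=\pi(u^2-\sin^2\theta)^{-1/2}d\theta$ for $0<\theta<\arcsin u$. The substitution $\sin\theta=u\sin\varphi$ now shows that $U(\arcsin u)=\pi K(u)$.
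\end{proof}

For $0\le t\le1$, set
\[
\mu_t=\frac2{\pi^2}\int_0^t\tau_u\,du .
\]
The density of this measure is $2\pi^{-2}\arcsin\min\{1,t/\sin\theta\}$. In particular, $d\mu_1=d\theta/\pi$. Integration of Lemma~\ref{L21} over $u$ gives the next statement.

\begin{lemma}\label{L22}
Let $0\le t'\le t\le1$ and $\nu=\mu_t-\mu_{t'}$. Then $0\le\nu\le\mu_1$, the measure $\nu$ is carried by $A_{t'}$, and its mass is $\sigma(t)-\sigma(t')$. Moreover, $U^\nu\le\ell(t)-\ell(t')$, with equality on $A_t$.
\end{lemma}

This confirms the values $\sigma(1)=1$ and
\[
\ell(1)=U^{\mu_1}(\pi/2)=\frac2\pi\int_0^{\pi/2}\ln\cot\frac v2\,dv=\frac{4G}\pi .
\]

We need two continuity estimates. Since $\pi/2\le K(u)\le C\ln(2/(1-u))$, definitions \eqref{eq:sl} imply
\begin{equation}\label{eq:contL}
n|\Lambda(s)-\Lambda(s')|=O(\ln n)\quad\text{if}\quad |s-s'|=O(1/n).
\end{equation}
If $0\le\nu\le\mu_1$, then $U^\nu$ is the convolution of $-\ln|\sin(\theta/2)|$ with the odd extension of the density of $\nu$, and this density is at most $1/\pi$. Therefore
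\begin{equation}\label{eq:contU}
n|U^\nu(\theta)-U^\nu(\theta')|=O(\ln n)\quad\text{if}\quad|\theta-\theta'|\le\pi/n .
\end{equation}

\medskip

{\bf 2.2.}
Let $n$ be even, let $\Omega$ be the set of roots of $z^n+1$, and let $\Omega_+=\Omega\cap\T_+$. The points of $\Omega$ will be called nodes. None of them is real, and
\begin{equation}\label{eq:pars}
\|p\|^2=\frac1n\sum_{\omega\in\Omega}|p(\omega)|^2,\qquad p\in\PP_n .
\end{equation}
With a set $\Theta\subset\Omega_+$ we associate the Blaschke product
\[
B(z)=\prod_{\omega\in\Theta}\frac{z-\omega}{\omega z-1}.
\]
It satisfies $B^\#=1/B$. At $z=e^{i\theta}$, the factor with $\omega=e^{i\varphi}$ equals $\sin\frac{\theta-\varphi}2\big/\sin\frac{\theta+\varphi}2$. Thus $B$ is real on $\T$ away from its poles, and
\[
-\ln|B(e^{i\theta})|=\sum_{\varphi\in\Theta}g(\theta,\varphi),\qquad 0<\theta<\pi.
\]

Take integers $0=m_0<m_1<\dots<m_J\le m_{J+1}=n/2$. Define $t_j$ by $\sigma(t_j)=2m_j/n$, and put $\nu_j=\mu_{t_j}-\mu_{t_{j-1}}$ and
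\begin{equation}\label{eq:delta}
\delta_j=\Lambda(2m_j/n)-\Lambda(2m_{j-1}/n).
\end{equation}
By Lemma~\ref{L22}, $U^{\nu_j}\le\delta_j$ everywhere.

\begin{lemma}\label{L23}
There is a partition of $\Omega_+$ into sets $\Theta_1,\dots,\Theta_{J+1}$, with $\#\Theta_j=m_j-m_{j-1}$, whose Blaschke products $B_j$, $j\le J$, satisfy
\begin{align}
-\ln|B_j(\omega)|^2&=nU^{\nu_j}(\omega)+O(\ln n),&&\omega\in\Omega_+\setminus\Theta_j,\label{eq:B1}\\
-\ln|B_j'(\omega)|^2&=nU^{\nu_j}(\omega)+O(\ln n),&&\omega\in\Theta_j,\label{eq:B2}\\
-\ln|B_j(\omega)|^2&=n\delta_j+O(\ln n),&&\omega\in\Theta_i,\ i>j.\label{eq:B3}
\end{align}
The implied constants are absolute.
\end{lemma}

\begin{proof}
Divide $(0,\pi)$ into $n/2$ equal cells. Their midpoints are the points of $\Omega_+$. Cut each measure $\frac n2\nu_j$, from left to right, into pieces of mass one. There are $n/2$ pieces in all, and their sum $\frac n2\mu_1$ gives mass one to each cell. So the masses of the pieces in the cells form a doubly stochastic matrix. By Birkhoff's theorem, the pieces can be matched with the cells so that each piece has positive mass in its cell. Let $\Theta_j$ consist of the midpoints of the cells matched with pieces of $\frac n2\nu_j$.

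At most one piece of $\frac n2\nu_j$ has mass on both sides of a given endpoint of a cell. It follows that, for every interval $I$,
\begin{equation}\label{eq:disc}
\big|\#(\Theta_j\cap I)-\tfrac n2\nu_j(I)\big|\le4 .
\end{equation}
Fix $\theta\in\Omega_+$ and put $\tilde g(\varphi)=\min\{g(\theta,\varphi),\ln n\}$. By \eqref{eq:g}, the sets $\{\tilde g>v\}$ are intervals. Integrating \eqref{eq:disc} over $v\in(0,\ln n)$, we get
\[
\Big|\sum_{\varphi\in\Theta_j}\tilde g(\varphi)-\frac n2\int\tilde g\,d\nu_j\Big|\le4\ln n .
\]
Since $g(\theta,\varphi)\le\ln(\pi/|\theta-\varphi|)$, the truncation does not change $g(\theta,\cdot)$ at the nodes $\varphi\ne\theta$, and it changes $\frac n2\int g\,d\nu_j$ by at most $1$. Hence
\[
2\sum_{\varphi\in\Theta_j,\ \varphi\ne\theta}g(\theta,\varphi)=nU^{\nu_j}(\theta)+O(\ln n).
\]
This is \eqref{eq:B1}. It also gives \eqref{eq:B2}, because the factor of $B_j$ vanishing at $\omega$ has derivative of modulus $(2\Im\omega)^{-1}$ there, and $\Im\omega\ge2/n$. Finally, if $\omega\in\Theta_i$ and $i>j$, then the cell of $\omega$ meets $A_{t_{i-1}}\subset A_{t_j}$, where $U^{\nu_j}=\delta_j$. So \eqref{eq:B3} follows from \eqref{eq:B1} and \eqref{eq:contU}.
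\end{proof}

\section{Necessary conditions}

{\bf 3.1.}
We start with the functions $a$ and $b$ in \eqref{eq:ab}. They come from a Blaschke product by the M\"obius transformation that classically links Zolotarev's third and fourth problems (see, e.g., \cite[Section~3]{BT}).

\begin{lemma}\label{L31}
Let $B$ be the Blaschke product of a set of $m$ points of $\Omega_+$, and put
\[
r=\frac{i-B}{1-iB},\qquad a=\frac{r+r^{-1}}2,\qquad b=\frac{r-r^{-1}}2 .
\]
These rational functions are real, and $a^2-b^2=1$. On $\T$ we have $|a|\le1$ and $|b|\le1$, and $|a(\bar z)|=|a(z)|\le2|B(z)|$ for $z\in\T_+$. Each of the two subspaces $\{p\in\PP_n:r^{\pm1}p\in\PP_n\}$ has codimension at most $m$.
\end{lemma}

\begin{proof}
The identity $B^\#=1/B$ gives $r^\#=r$. Since $B$ is real on $\T$, we have there
\[
r=\frac{-2B+i(1-B^2)}{1+B^2},\qquad |r|=1,\qquad a=\frac{-2B}{1+B^2}.
\]
This proves the estimates. The function $r$ has degree $m$, so $r=P/Q$ with $\deg P,\deg Q\le m$. The two subspaces contain $Q\PP_{n-m}$ and $P\PP_{n-m}$, respectively.
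\end{proof}

Let us prove \eqref{eq:horn}. Suppose first that $n$ is even and $k=2m\ge2$. Apply Lemma~\ref{L23} with $J=1$, $m_1=m$, and then Lemma~\ref{L31} with $B=B_1$. The function $a$ vanishes on $\Theta_1$, so \eqref{eq:B3} shows that
\[
|a(\omega)|^2\le Z:=n^Ce^{-n\Lambda(k/n)}\qquad\text{for all }\omega\in\Omega.
\]
On a subspace of codimension at most $2m$, both $ap$ and $bp$ belong to $\PP_n$. There \eqref{eq:form} implies \eqref{eq:ab}, and \eqref{eq:pars} implies $\|ap\|^2\le Z\|p\|^2$ and $\|bp\|\le\|p\|$. By imposing $i-1$ and $j-1$ further linear conditions on $p$, we ensure that $H[ap]\le\lambda_i^+\|ap\|^2$ and $-H[bp]\le\lambda_j^-\|bp\|^2$. Thus
\[
H[p]\le(Z\lambda_i^++\lambda_j^-)\|p\|^2
\]
on a subspace of codimension at most $i+j+k-2$, and \eqref{eq:horn} follows.

Now let $n$ and $k$ be arbitrary. For $k\le2$ the inequality is trivial if $C$ is large. For $k\ge3$, let $H'$ be the leading principal submatrix of $H$ of order $2\lfloor n/2\rfloor$. By interlacing,
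\begin{equation}\label{eq:inter}
\lambda^\pm_{l+1}(H)\le\lambda_l^\pm(H')\le\lambda_l^\pm(H).
\end{equation}
It remains to apply the case already proved to $H'$, with $2m\in\{k-2,k-1\}$, and to use \eqref{eq:contL}.

The lower bound in Theorem~\ref{T2} is a special case. We may assume that $d=n_+-n_-\ge1$. Taking $i=1$, $j=n_-+1$ and $k=d-1$ in \eqref{eq:horn}, and using \eqref{eq:contL}, we obtain
\begin{equation}\label{eq:low}
\|H\|\,\|H^{-1}\|\ge\lambda_1^+/\lambda^+_{n_+}\ge n^{-C}e^{n\Lambda(d/n)} .
\end{equation}

\medskip

{\bf 3.2.}
To localize the argument, we compare the form $H$ with weighted norms. In this subsection $n$ is even and $H\in\HH_n$ is invertible. For a function $w:\Omega\to(0,\infty)$, put
\[
\|p\|_w^2=\frac1n\sum_{\omega\in\Omega}w(\omega)|p(\omega)|^2 .
\]
Let $\NN_\pm(w)$ be the number of positive squares of the form $\pm H[p]-\|p\|_w^2$, and let $\NN=\NN_++\NN_-$. These numbers do not increase when $w$ increases. For constant $w$, the number $\NN_\pm(w)$ counts the eigenvalues of $\pm H$ larger than $w$.

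\begin{lemma}\label{L32}
For any two weights $w_1$ and $w_2$,
\[
\int_{\R}\big(\NN(e^{ny}w_1)-\NN(e^{ny}w_2)\big)\,dy=\frac1n\sum_{\omega\in\Omega}\ln\frac{w_2(\omega)}{w_1(\omega)} .
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix of the form $H$ in the coordinates $n^{-1/2}p(\omega)$, and regard $w$ as a diagonal matrix. Then $\NN(e^{ny}w)$ is the number of eigenvalues of $M_w=w^{-1/2}Mw^{-1/2}$ of modulus larger than $e^{ny}$. So the integral equals $n^{-1}\ln|\det M_{w_1}/\det M_{w_2}|$.
\end{proof}

The next lemma is the main step. It interchanges the two signs.

\begin{lemma}\label{L33}
Let $a$ and $m$ be as in Lemma~\ref{L31}, and let $\psi$ be a weight with $|a|^2\le\psi\le1$ on $\Omega$. Then, for every weight $w$,
\[
\NN_\pm(w)+\NN_\mp(w\psi)\le\NN_\mp(w/4)+\NN_\pm(w\psi/4)+2m .
\]
\end{lemma}

\begin{proof}
Replacing $H$ by $-H$ if necessary, we consider the upper signs. The form
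\begin{equation}\label{eq:Q1}
H[p]-H[q]-\|p\|^2_w-\|q\|^2_{w\psi}
\end{equation}
is positive definite on a subspace of $\PP_n\oplus\PP_n$ of dimension $\NN_+(w)+\NN_-(w\psi)$. After reducing the dimension by at most $2m$, we may assume that $r(p+q)$ and $r^{-1}(p-q)$ lie in $\PP_n$. Define
\[
\tilde p=bp+aq,\qquad\tilde q=ap+bq .
\]
Then $\tilde q+\tilde p=r(p+q)$ and $\tilde q-\tilde p=r^{-1}(p-q)$. Hence $\tilde p,\tilde q\in\PP_n$, and the map $(p,q)\mapsto(\tilde p,\tilde q)$ is injective. Since $a$ and $b$ are real and $a^2-b^2=1$, we have $\tilde q\tilde q^\#-\tilde p\tilde p^\#=pp^\#-qq^\#$. By \eqref{eq:form},
\[
H[\tilde q]-H[\tilde p]=H[p]-H[q].
\]
At every node,
\[
|\tilde p|^2+\psi|\tilde q|^2\le2|p|^2+2\psi|q|^2+2\psi^2|p|^2+2\psi|q|^2\le4(|p|^2+\psi|q|^2).
\]
Therefore the expression
\[
-H[\tilde p]+H[\tilde q]-\|\tilde p\|^2_{w/4}-\|\tilde q\|^2_{w\psi/4}
\]
is not smaller than \eqref{eq:Q1}, and so it is positive definite on the image of our subspace. As a form on $\PP_n\oplus\PP_n$, it has $\NN_-(w/4)+\NN_+(w\psi/4)$ positive squares.
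\end{proof}

\medskip

{\bf 3.3.}
We can now prove Theorem~\ref{T4}. By \eqref{eq:inter}, deleting the last row and column of $H_n$ does not change the limit $\eta$. Neither does a perturbation of norm at most $e^{-n^2}$. So we may assume that $n$ is even and $H_n$ is invertible. Write $\eta_n=\eta_{H_n}$. Passing to a subsequence, we may also assume that $|\eta_n|$ converges vaguely. Then $\eta_n(I)\to\eta(I)$ for all bounded intervals $I$ whose endpoints avoid a countable set.

Since $|\eta|(\R)\le1$ and $F$ is continuous, it suffices to consider an open set $E$ with $|E|=\Lambda(s)$, $0<s<1$, and to prove that $|\eta|(E)\le s$. Fix $s'\in(s,1)$ and put $\delta=\Lambda(s')-\Lambda(s)$. Apply Lemma~\ref{L23} with $J=2$, $m_1=\lfloor ns/2\rfloor$ and $m_2=\lfloor ns'/2\rfloor$. Let $a$ correspond to $B=B_2$, so that $m=m_2-m_1$, and set
\[
\psi=\max\{|a|^2,e^{-n\delta}\}.
\]

We first estimate how far $\psi$ is from the constant $e^{-n\delta}$. Recall that $U^{\nu_2}\le\delta_2$ and that $a=0$ on $\Theta_2$. By \eqref{eq:contL} and \eqref{eq:B1},
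\[
0\le\ln(e^{n\delta}\psi(\omega))\le n\big(\delta_2-U^{\nu_2}(\omega)\big)+O(\ln n),\qquad\omega\in\Omega_+ .
\]
Also $\psi(\bar\omega)=\psi(\omega)$. Using \eqref{eq:contU}, we get
\[
\frac1{n^2}\sum_{\omega\in\Omega}\ln(e^{n\delta}\psi(\omega))\le\int(\delta_2-U^{\nu_2})\,d\mu_1+o(1).
\]
The integrand vanishes on $A_{t_2}$, which carries $\mu_1-\mu_{t_2}$. By the symmetry of $g$, the integral therefore equals $\delta_2\sigma(t_2)-\int U^{\mu_{t_2}}d\nu_2$. On the set $A_{t_1}$, which carries $\nu_2$, we have $U^{\mu_{t_2}}\ge U^{\mu_{t_1}}=\ell(t_1)$. Consequently,
\begin{equation}\label{eq:cost}
\frac1{n^2}\sum_{\omega\in\Omega}\ln(e^{n\delta}\psi(\omega))\le\delta s'-(s'-s)\Lambda(s)+o(1).
\end{equation}

For $y\in\R$, consider the constant weights $w=e^{ny}$ and $w'=e^{n(y-\delta)}$. Then $w'\le w\psi$ and
\[
n\,\eta_n((y-\delta,y])=\NN_+(w')-\NN_+(w)-\NN_-(w')+\NN_-(w).
\]
In Lemma~\ref{L33} we bound $\NN_\pm(w\psi/4)$ by $\NN_\pm(w'/4)$. This gives
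\begin{multline*}
\mp n\,\eta_n((y-\delta,y])\le2m+\big(\NN_\mp(w')-\NN_\mp(w\psi)\big)\\
+\big(\NN_\mp(w/4)-\NN_\mp(w)\big)+\big(\NN_\pm(w'/4)-\NN_\pm(w')\big).
\end{multline*}
All three differences are nonnegative. Hence $|\eta_n((y-\delta,y])|\le2m/n+e_n(y)$, where
\[
ne_n(y)=\big(\NN(w')-\NN(w\psi)\big)+\big(\NN(w/4)-\NN(w)\big)+\big(\NN(w'/4)-\NN(w')\big)\ge0 .
\]
By Lemma~\ref{L32}, the integral $\int_\R e_n(y)\,dy$ equals the left-hand side of \eqref{eq:cost} plus $2n^{-1}\ln4$. Since $2m/n\to s'-s$ and $|E|=\Lambda(s)$, Fatou's lemma yields
\[
\int_E|\eta((y-\delta,y])|\,dy\le(s'-s)|E|+\delta s'-(s'-s)\Lambda(s)=\delta s' .
\]
Let $s'\downarrow s$, so that $\delta\to0$. For every continuous $f$ with compact support in $E$ and $|f|\le1$, we obtain
\[
\Big|\int f\,d\eta\Big|=\lim_{\delta\to0}\frac1\delta\Big|\int f(y)\,\eta((y-\delta,y])\,dy\Big|\le s .
\]
Thus $|\eta|(E)\le s$, and Theorem~\ref{T4} is proved.

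Suppose now that $(E_+,E_-)$ is the limit spectrum of a sequence $H_n$. Along a subsequence, the contributions of the positive and of the negative eigenvalues to $\eta_{H_n}$ converge weakly. So $\eta=\rho_+-\rho_-$, where $\rho_\pm\ge0$ is carried by $E_\pm$ and $\rho_+(\R)+\rho_-(\R)=1$. If $E_+\cap E_-=\varnothing$, then
\[
1=|\eta|(E_+\cup E_-)\le F(|E_+|+|E_-|),
\]
which proves \eqref{eq:crit}. In all cases $n^{-1}\sig H_n\to\eta(\R)$ along the subsequence, and $\pm\eta(\R)\le\pm\eta(E_\pm)\le F(|E_\pm|)$. This establishes both necessity statements of Theorem~\ref{T1}.

\section{Construction of extremal matrices}

{\bf 4.1.}
All the converse statements follow from one result. We say that an eigenvalue $\lambda\neq0$ \emph{lies over} a set $\Delta$ if the distance from $n^{-1}\ln|\lambda|$ to $\Delta$ is at most $Cn^{-1}\ln n$. Here and in subsections 4.2 and 4.3, the constants $C$ depend only on the number $J$ below.

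\begin{proposition}\label{P41}
Let $n\ge2$ be even or odd, let $0=m_0<m_1<\dots<m_J\le n/2$ be integers, and define $\delta_j$ by \eqref{eq:delta}. Choose signs $\epsilon_1,\dots,\epsilon_J$ and intervals $\Delta_j=[y_j-\delta_j,y_j]$ with $y_{j+1}\le y_j-\delta_j$. Let $y_*$ be a point interior to none of them. If $n$ is odd, choose also a sign $\epsilon_0$ and a point $y_0\ge\max\{y_1,y_*\}$. Then there is $H\in\HH_n$ whose eigenvalues form the following groups:
\begin{itemize}
\item for each $j=1,\dots,J$, exactly $2(m_j-m_{j-1})$ eigenvalues of sign $\epsilon_j$ lying over $\Delta_j$;
\item $\lfloor n/2\rfloor-m_J$ eigenvalues of each sign lying over $\{y_*\}$;
\item if $n$ is odd, one eigenvalue of sign $\epsilon_0$ lying over $\{y_0\}$.
\end{itemize}
\end{proposition}

In the proof, $X\lesssim Y$ means $X\le n^CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Put $n'=2\lfloor n/2\rfloor$ and $\Pi(z)=z^{n'}+1$. We apply Lemma~\ref{L23} with $n'$ in place of $n$, so $\Omega$ is now the set of roots of $\Pi$. By \eqref{eq:contL}, this replacement changes the numbers $n\delta_j$ only by $O(\ln n)$. We write $\Theta_*=\Theta_{J+1}$ and $\Omega_\alpha=\Theta_\alpha\cup\overline{\Theta}_\alpha$, where the bar denotes complex conjugation.

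It is convenient to work in the space of rational functions $\RR=\Pi^{-1}\PP_n$, with the norm
\[
\|R\|_\RR^2=|R(\infty)|^2+\sum_{\omega\in\Omega}|\Res_\omega R|^2 .
\]
If $p=\Pi R$, then $R(\infty)$ is the coefficient of $z^{n'}$ in $p$, and $\Res_\omega R=p(\omega)/\Pi'(\omega)$. Together with the partial fraction expansion of $R$, this shows that
\begin{equation}\label{eq:normR}
\|\Pi R\|\approx\|R\|_\RR,\qquad\sup_{x\in\R}|R(x)|\lesssim\|R\|_\RR .
\end{equation}
We have an orthogonal decomposition $\RR=\bigoplus_\alpha\RR_\alpha$ over the indices $\alpha\in\{0,1,\dots,J,*\}$. Here $\RR_0$ consists of the constants, and for $\alpha\ne0$ the space $\RR_\alpha$ is spanned by $(z-\omega)^{-1}$, $\omega\in\Omega_\alpha$. The index $0$ is omitted if $n$ is even, and the index $*$ is omitted if $\Theta_*$ is empty.

\medskip

{\bf 4.2.}
Let us choose the real evaluation points. For $1\le j\le J$ and a number $\zeta_j\in\T$, put
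\[
f_j=\zeta_jB_j+(\zeta_jB_j)^{-1}.
\]
This is a real rational function whose poles are simple and form the set $\Omega_j$. For $\omega,\omega'\in\Omega_+$,
\[
1-\Big|\frac{\omega-\omega'}{\omega-\bar\omega'}\Big|^2=\frac{4\Im\omega\,\Im\omega'}{|\omega-\bar\omega'|^2}\ge\frac4{n^2}.
\]
Thus $1-|B_j|^2\gtrsim1$ on $\Omega_+$, and so $|f_j|\approx|B_j|^{-1}$ on $\Omega_+\setminus\Theta_j$. Lemma~\ref{L23} now gives
\begin{equation}\label{eq:f}
\begin{aligned}
|f_j(\omega)|^2&\lesssim e^{n\delta_j},&&\omega\in\Omega\setminus\Omega_j,\\
|\Res_\omega f_j|^2&\lesssim e^{n\delta_j},&&\omega\in\Omega_j,\\
|f_j(\omega)|^2&\approx e^{n\delta_j},&&\omega\in\Omega_{j+1}\cup\dots\cup\Omega_J\cup\Omega_* .
\end{aligned}
\end{equation}

On the real line $f_j=2\cos\phi_j$, where $\phi_j=\arg(\zeta_jB_j)$ and
\begin{equation}\label{eq:phi}
\phi_j'(x)=\sum_{\omega\in\Theta_j}\frac{2\Im\omega}{|x-\omega|^2}\approx\frac1{1+x^2}.
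\end{equation}
The total increment of $\phi_j$ is $2\pi\,\#\Theta_j$. Hence $f_j$ has $\#\Omega_j$ simple zeros on the circle $\R\cup\{\infty\}$ and no other zeros. Denote the set of these zeros by $X_j$.

\begin{lemma}\label{L42}
The numbers $\zeta_j$ can be chosen so that $X_j\subset\R$ and $|f_i|\approx1$ on $X_j$ for all $i\ne j$, and so that, for all $R\in\RR_j$,
\begin{equation}\label{eq:samp}
e^{-n\delta_j}\|R\|_\RR^2+\sum_{i\ne j}\sum_{x\in X_i}|R(x)|^2\lesssim\sum_{x\in X_j}|R(x)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the distance on the circle $\R\cup\{\infty\}$ with length element $dx/(1+x^2)$. By \eqref{eq:phi}, $|f_j(x)|\approx d(x,X_j)$. For a fixed point $x$ of this circle, the set of $\zeta_j\in\T$ with $|f_j(x)|<1/n$ has length at most $\pi/n$. So we can choose $\zeta_1,\zeta_2,\dots$ successively in such a way that $|f_j|\ge1/n$ on the set $\{\infty\}\cup X_1\cup\dots\cup X_{j-1}$, which has at most $n$ points. Then the sets $\{\infty\},X_1,\dots,X_J$ are at mutual distances $\gtrsim1$. Consequently, for $x\in X_j$, $x'\in X_i$ and $i\ne j$,
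\[
|x|\lesssim1,\qquad|x-x'|\gtrsim1,\qquad|f_i(x)|\approx1,\qquad|f_j'(x)|=2\phi_j'(x)\approx1 .
\]
If $R\in\RR_j$, then $R/f_j$ vanishes at infinity, and its poles are simple and lie in $X_j$. Therefore
\[
R(z)=f_j(z)\sum_{x\in X_j}\frac{R(x)}{f_j'(x)(z-x)} .
\]
Evaluating this at the points of $X_i$, we bound the second term in \eqref{eq:samp}. Taking residues at $\omega\in\Omega_j$ and using \eqref{eq:f}, we bound the first one.
\end{proof}

\medskip

{\bf 4.3.}
Put $\Delta_0=\{y_0\}$, $\Delta_*=\{y_*\}$ and $\delta_0=\delta_*=0$. Order the indices by a relation $\prec$ so that $0$ comes first and the sets $\Delta_\alpha$ go from right to left. Define
\[
D_\alpha=\sum_{j\prec\alpha}\delta_j,\qquad\Psi_\alpha=e^{-nD_\alpha/2}\prod_{j\prec\alpha}f_j ,
\]
where $j$ runs over $\{1,\dots,J\}$. Since the intervals do not overlap,
\begin{equation}\label{eq:gap}
D_\beta-D_\alpha\le y_\alpha-y_\beta\qquad\text{for }\alpha\prec\beta .
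\end{equation}

\begin{lemma}\label{L43}
Every $R\in\RR$ has a unique representation $R=\sum_\alpha\Psi_\alpha R_\alpha$ with $R_\alpha\in\RR_\alpha$. Moreover, $\|\Pi R\|^2\approx\sum_\alpha\|R_\alpha\|_\RR^2$.
\end{lemma}

\begin{proof}
We have $\Psi_0=1$. For $\alpha\ne0$, the function $\Psi_\alpha R_\alpha$ vanishes at infinity, and its poles are simple and lie in $\Omega_\alpha$ and in the sets $\Omega_j$, $j\prec\alpha$. So the map $\sum R_\alpha\mapsto\sum\Psi_\alpha R_\alpha$ acts in $\RR$ and is block triangular. By \eqref{eq:f} and the separation of the nodes, all its blocks have norms $\lesssim1$. A diagonal block multiplies the residue at $\omega\in\Omega_\alpha$ by $\Psi_\alpha(\omega)$, and $|\Psi_\alpha(\omega)|\approx1$ by the last line of \eqref{eq:f}. There are at most $J+2$ diagonal blocks, so the inverse map also has norm $\lesssim1$. It remains to use \eqref{eq:normR}.
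\end{proof}

We define the Hankel form by point evaluations and a block diagonal matrix of signs. A real point contributes one square, and a pair of conjugate points contributes one square of each sign. This mechanism goes back to Hermite; we use it in the form of the sign-matrices of \cite[Section~3]{Ya}. Let
\[
V_0R=R(\infty),\qquad V_jR=e^{nD_j/2}\big(R(x)\big)_{x\in X_j},\qquad V_*R=\big(\Res_\omega R\big)_{\omega\in\Omega_*}.
\]
Let $S_0=\epsilon_0$ and $S_j=\epsilon_jI$, and let $S_*$ interchange the coordinates $\omega$ and $\bar\omega$. Thus $S_*$ has the eigenvalues $1$ and $-1$, each of multiplicity $\lfloor n/2\rfloor-m_J$. Put
\begin{equation}\label{eq:H}
H[\Pi R]=\sum_\alpha w_\alpha\,(S_\alpha V_\alpha R,V_\alpha R),\qquad w_\alpha=e^{ny_\alpha}n^{-2Mk(\alpha)} .
\end{equation}
Here $k(\alpha)$ is the position of $\alpha$ in our order, and the constant $M=M(J)$ is chosen below.

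This form is of type \eqref{eq:form}. Indeed, for $p=\Pi R$ and real $x$,
\[
|R(x)|^2=\frac{(pp^\#)(x)}{\Pi(x)^2},\qquad\Res_\omega R\cdot\overline{\Res_{\bar\omega}R}=\frac{(pp^\#)(\omega)}{\Pi'(\omega)^2},
\]
and $|R(\infty)|^2$ is the coefficient of $z^{2n'}$ in $pp^\#$. The nodes $\omega$ and $\bar\omega$ enter symmetrically, so $H\in\HH_n$.

Write $R$ as in Lemma~\ref{L43}, and set $v_{\beta\alpha}=V_\beta(\Psi_\alpha R_\alpha)$ and $v_\alpha=v_{\alpha\alpha}$. We claim that
\begin{gather}
e^{-n\delta_\alpha}\|R_\alpha\|_\RR^2\lesssim|v_\alpha|^2\lesssim\|R_\alpha\|^2_\RR,\label{eq:v1}\\
v_{\beta\alpha}=0\ \text{ for }\beta\prec\alpha,\qquad|v_{\beta\alpha}|^2\lesssim e^{n(D_\beta-D_\alpha)}|v_\alpha|^2\ \text{ for }\alpha\prec\beta .\label{eq:v2}
\end{gather}
For $\alpha=0$ relation \eqref{eq:v1} is obvious, and for $\alpha=*$ it holds because $|\Psi_*|\approx1$ on $\Omega_*$. For $\alpha=j$, Lemma~\ref{L42} gives $|v_j|^2\approx\sum_{x\in X_j}|R_j(x)|^2$, and we use \eqref{eq:samp} and \eqref{eq:normR}.

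To check \eqref{eq:v2}, note first that $v_{\beta\alpha}=0$ if $\beta\in\{0,*\}$ and $\alpha\neq\beta$. Let $\beta=i\in\{1,\dots,J\}$. If $i\prec\alpha$, then $\Psi_\alpha$ vanishes on $X_i$. If $\alpha\prec i$, then the bound $|f_j|\le2$ on $\R$ gives
\[
|v_{i\alpha}|^2\lesssim e^{n(D_i-D_\alpha)}\sum_{x\in X_i}|R_\alpha(x)|^2 .
\]
The last sum is $\lesssim|v_\alpha|^2$. This follows from \eqref{eq:samp} if $\alpha\in\{1,\dots,J\}$, and from \eqref{eq:normR} and \eqref{eq:v1} if $\alpha\in\{0,*\}$.

By \eqref{eq:v1} and a count of dimensions, the vectors $u_\alpha=w_\alpha^{1/2}v_\alpha$ can serve as coordinates on $\RR$. Relations \eqref{eq:gap} and \eqref{eq:v2} show that
\[
w_\beta|v_{\beta\alpha}|^2\le n^{C-2M}|u_\alpha|^2\qquad\text{for }\beta\neq\alpha,
\]
where $C$ does not depend on $M$. Hence, for $M=M(J)$ large enough, the vector $(w_\beta^{1/2}V_\beta R)_\beta$ differs from $u=(u_\beta)_\beta$ by at most $|u|/10$. Substituting this into \eqref{eq:H}, we find that $H^-\le H\le H^+$, where
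\[
H^\pm[\Pi R]=\sum_\alpha\big((S_\alpha\pm\tfrac12I)u_\alpha,u_\alpha\big).
\]

We compute eigenvalues with respect to the squared norm $\sum_\alpha\|R_\alpha\|^2_\RR$. Both forms $H^\pm$ are block diagonal, and the block $\alpha$ has the same inertia as $S_\alpha$. By \eqref{eq:v1}, its eigenvalues satisfy
\[
n^{-C}e^{n(y_\alpha-\delta_\alpha)}\le|\lambda|\le n^Ce^{ny_\alpha}.
\]
This confines the eigenvalues of $H^+$, and those of $H^-$, to the same list of $n$ intervals, none of which contains zero. The sets $\Delta_\alpha$ are ordered, so the list can be arranged with both the left and the right endpoints nonincreasing. Then the $k$-th largest eigenvalues of $H^+$ and $H^-$ both lie in the $k$-th interval. By the minimax principle, so does the $k$-th largest eigenvalue of $H$. By Lemma~\ref{L43}, the return to the norm of $\PP_n$ multiplies each eigenvalue by a positive factor $\approx1$. Proposition~\ref{P41} is proved.

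\medskip

{\bf 4.4.}
Theorems~\ref{T2} and \ref{T3} require only the case $J=1$, with $\epsilon_0=\epsilon_1=1$ and $y_0=y_1=0$.

Consider Theorem~\ref{T2}, and let $d=n_+-n_-\ge0$. If $d\le1$, the matrix with ones on the antidiagonal and zeros elsewhere has the required inertia and condition number $1$. If $d\ge2$, take $m_1=\lfloor d/2\rfloor$ and $y_*=0$. Since $d$ and $n$ have the same parity, the resulting matrix has signature $d$. Its condition number is at most $n^Ce^{n\Lambda(d/n)}$. Together with \eqref{eq:low}, this proves Theorem~\ref{T2}.

The upper bound in \eqref{eq:psd} is \eqref{eq:horn} with $i=j=1$. For the lower bound, take $m_1=\min\{\lceil(k+1)/2\rceil,\lfloor n/2\rfloor\}$ and let $y_*\to-\infty$ with $n$ fixed. The matrices stay bounded. Any limit point is a positive semidefinite Hankel matrix of norm at most $n^C$, with at least $k+1$ eigenvalues not smaller than $n^{-C}e^{-n\Lambda(2m_1/n)}$. In view of \eqref{eq:contL}, Theorem~\ref{T3} follows.

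It remains to prove the sufficiency in Theorem~\ref{T1}. Fix a small $\varepsilon>0$ and divide $\R$ into closed cells of length $\varepsilon$. For each of the two signs, we place one nondegenerate closed interval of that sign in the interior of every cell meeting $E_\pm$. All these intervals are to be disjoint. Their lengths are chosen as follows.

Suppose first that $E_+\cap E_-=\varnothing$ and $|E_+|+|E_-|\ge4G/\pi$. For small $\varepsilon$, no cell meets both sets. The cells meeting $E_+\cup E_-$ cover a neighbourhood of this set, so their total length exceeds $4G/\pi$. We make the total length of the intervals exactly $4G/\pi$, and take $y_*$ to the left of all of them.

Suppose next that $E_+\cap E_-\neq\varnothing$. By symmetry, we may assume that the prescribed limit $s$ of $n^{-1}\sig H_n$ lies in $[0,F(|E_+|)]$. Then $\Lambda(s)\le|E_+|$. Take $y_*\in E_+\cap E_-$ and let it be an endpoint of a cell. We make the total length of the positive intervals as close to $\Lambda(s)$ as we wish, and the negative intervals as short as we wish, keeping the overall length below $4G/\pi$.

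In both cases, number the intervals from right to left as $[y_j-l_j,y_j]$, $j=1,\dots,J$, and let $\epsilon_j$ be their signs. Put $s_0=0$ and $s_j=F(l_1+\dots+l_j)$. These numbers strictly increase. In the first case $s_J=1$. In the second case, the uniform continuity of $F$ allows us to choose the lengths so that
\begin{equation}\label{eq:sig}
\Big|\sum_{j=1}^J\epsilon_j(s_j-s_{j-1})-s\Big|<\varepsilon .
\end{equation}

Set $m_j=\lfloor ns_j/2\rfloor$, $y_0=\max\{y_1,y_*\}$ and $\epsilon_0=\epsilon_1$. Then $\delta_j\to l_j$ as $n\to\infty$, so Proposition~\ref{P41} applies for all large $n$ and gives invertible matrices $H_n$. Each interval $\Delta_j$ has eigenvalues of sign $\epsilon_j$ lying over it. In the first case the group over $y_*$ is empty, and in the second case $y_*$ belongs to both sets $E_\pm$. Therefore the Hausdorff distance between $\Sigma_\pm(H_n)$ and $E_\pm$ is at most $2\varepsilon$ for large $n$; if $E_\pm$ is empty, so is $\Sigma_\pm(H_n)$. In the second case, \eqref{eq:sig} also gives $|n^{-1}\sig H_n-s|\le2\varepsilon$ for large $n$. Letting $\varepsilon$ tend to zero sufficiently slowly as $n\to\infty$, we obtain the required sequence. This completes the proof of Theorem~\ref{T1}.

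\end{document}
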